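\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[The error term for zeta at its local extrema]{The error term in the second moment of the Riemann zeta function at its local extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes, Lugmayer and Pearce-Crump expanded the second moment of the Riemann zeta function at its local extrema in descending powers of $\log T$, and predicted a closed form with error $O(T^{1/2+\eps})$. Under the Riemann Hypothesis we find this closed form, with error $O(T^{1/2}(\log T)^3)$. The exponent $1/2$ is optimal: in every $L^p$ mean the error has exact order $T^{1/2}(\log T)^{-2}$, and its leading term is an explicit sum over the zeros.

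If the non-real stationary points of Hardy's function are included in the moment, then the asymptotic formula holds unconditionally, and the square-root error term is equivalent to the Riemann Hypothesis.
\end{abstract}

\maketitle

\section{Background}

Let $Z(t)$ be Hardy's function, so that $|Z(t)|=|\zeta(1/2+it)|$, and put
\[
M(T)=\sum_{0<\gamma\le T}\ \max_{\gamma\le t\le\gamma^+}\left|\zeta\left(\frac12+it\right)\right|^2,
\]
where $\gamma\le\gamma^+$ are consecutive real zeros of $Z(t)$. Conrey and Ghosh \cite{CG} proved that the Riemann Hypothesis implies
\[
M(T)\sim\frac{e^2-5}{4\pi}T(\log T)^2 .
\]
On the same hypothesis $M(T)$ is essentially a joint moment, since
\begin{equation}\label{eq:joint}
M(T)=\int_1^T|Z(t)Z'(t)|\,dt+O(T^\eps);
\end{equation}
see Milinovich \cite{Mil}, who also bounded the higher moments at the extrema.

Throughout the paper we write
\[
x=\frac{T}{2\pi},\qquad L=\log\frac{T}{2\pi}.
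\]
The most precise earlier result that we know of is due to Hughes, Lugmayer and Pearce-Crump \cite{HLP}. Again assuming the Riemann Hypothesis, they found explicit constants $\alpha_n$, beginning with $\alpha_{-2}=(e^2-5)/2$, such that for each fixed $N\ge0$
\begin{equation}\label{eq:HLP}
M(T)=\frac{T}{2\pi}\sum_{n=-2}^N\frac{\alpha_n}{L^n}+O_N\left(\frac{T}{L^{N+1}}\right).
\end{equation}
They traced the negative powers of $L$ to a pole at a point $\beta_1=1+2/L+O(L^{-2})$, and made two predictions. The first is that some closed form in $\beta_1$ approximates $M(T)$ to within $O(T^{1/2+\eps})$. The second is that the series in \eqref{eq:HLP} does so too, if it is stopped at $N\approx0.2\log T$. Pearce-Crump \cite{PC} obtained expansions like \eqref{eq:HLP} for first moments at the extrema, and left the question of a closed form open there as well.

\section{Results}

We prove both predictions, find the true size of the error, and then examine how far the Riemann Hypothesis is needed.

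For $u>0$ let $\beta_1=\beta_1(u)$ be the unique solution in $(1,\infty)$ of $-\frac{\zeta'}{\zeta}(\beta_1)=\frac u2$. With the Stieltjes constants given by $\zeta(s)=\frac1{s-1}+\gamma_0-\gamma_1(s-1)+\cdots$, set
\[
m(u)=\zeta(\beta_1)^2e^{(\beta_1-1)u}-5\left(\frac u2+\gamma_0\right)^2+3\gamma_0^2+6\gamma_1 .
\]
Our main term and error term are
\[
\cM(T)=\frac1\pi\int_{2\pi e}^Tm\left(\log\frac t{2\pi}\right)dt,\qquad E(T)=M(T)-\cM(T).
\]

\begin{theorem}\label{thm:main}
Assume the Riemann Hypothesis. Then
\[
M(T)=\cM(T)+O\left(T^{1/2}L^3\right)=\frac T{2\pi}\sum_{-2\le n\le L/5}\frac{\alpha_n}{L^n}+O\left(T^{1/2}L^3\right).
\]
\end{theorem}

The next term comes from the non-trivial zeros $\rho=\beta+i\gamma$ of $\zeta(s)$.

\begin{theorem}\label{thm:second}
Assume the Riemann Hypothesis, and fix $p\ge2$ and $\eps>0$. The series
\[
F(u)=\sum_\rho\frac{\zeta'(\rho)^2}{\rho}e^{i\gamma u},
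\]
ordered by $|\gamma|$, converges in $L^p$ on bounded intervals. If $R(T)$ is defined by
\[
E(T)=\frac8{e^2}\frac{x^{1/2}}{L^2}\bigl(F(L)+R(T)\bigr),
\]
then as $X\to\infty$
\[
\left(\frac1X\int_X^{2X}|R(T)|^p\,dT\right)^{1/p}\ll(\log X)^{-1+\eps}.
\]
\end{theorem}

\begin{corollary}\label{cor:order}
Assume the Riemann Hypothesis. Then $E(T)=\Omega_\pm(T^{1/2}L^{-2})$, and for every fixed $p>0$
\[
\left(\frac1X\int_{2\pi e}^X|E(T)|^p\,dT\right)^{1/p}\asymp\frac{X^{1/2}}{(\log X)^2}.
\]
As a function of $L$, the quantity $e^2L^2E(T)/(8x^{1/2})$ has a limiting distribution, with mean $0$ and variance $\sum_\rho|\zeta'(\rho)|^4/|\rho|^2$.
\end{corollary}

The remaining theorems are unconditional. Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros $\rho$, and let $N^*(T)$ count the zeros with $0<\gamma\le T$ and $\beta\ne1/2$. Writing $\zeta(s)=\chi(s)\zeta(1-s)$, we follow \cite{CG} in using the function
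\[
Z_1(s)=\zeta'(s)-\frac12\frac{\chi'}{\chi}(s)\zeta(s).
\]
Let $\rho'=\beta'+i\gamma'$ run, with multiplicity, over its zeros with $-1\le\beta'\le2$ and $\gamma'>0$. These correspond to real and complex stationary points of $Z$. The sum of $Z^2$ over these points, and its error term, are
\[
S(T)=\sum_{0<\gamma'\le T}\zeta(\rho')\zeta(1-\rho'),\qquad\Delta(T)=S(T)-\cM(T).
\]

\begin{theorem}\label{thm:uncond}
There is a constant $c_0>0$ such that
\[
\Delta(T)\ll\min\left\{T^\Theta L^3,\ Te^{-c_0\sqrt L}\right\},
\]
and $\Delta(T)=\Omega(T^{\Theta-\eps})$ for every $\eps>0$. In particular, the Riemann Hypothesis holds if and only if $\Delta(T)\ll T^{1/2+\eps}$ for every $\eps>0$.
\end{theorem}

\begin{theorem}\label{thm:real}
Let $\eps>0$ and $0<\kappa<1/4$. There is a constant $A=A(\kappa)$ such that
\[
M(T)-S(T)\ll\min\left\{T^{\Theta-1/2+\eps}\bigl(1+N^*(T)\bigr),\ T^{1-\kappa}\bigl(1+N^*(T)\bigr)^\kappa L^A\right\}.
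\]
\end{theorem}

The following is immediate from these two theorems and the expansion of $\cM(T)$ in Lemma~\ref{lem:m} below.

\begin{corollary}\label{cor:weak}
For each $N$ there is a $B$ such that \eqref{eq:HLP} holds under the sole hypothesis $N^*(T)\ll T(\log T)^{-B}$. If $N^*(T)\ll T^{1/2-\delta}$ for some $\delta>0$, then $E(T)\ll T^{1/2+\eps}$ holds for every $\eps>0$ if and only if the Riemann Hypothesis is true.
\end{corollary}

\begin{remark}\hfill
\begin{enumerate}
\item By \eqref{eq:joint}, Theorems~\ref{thm:main} and~\ref{thm:second} and Corollary~\ref{cor:order} also hold for $\int_1^T|ZZ'|$.
\item The recent preprint \cite{OAI} states that $\Theta\le7/8$. With that result, Theorem~\ref{thm:uncond} gives the unconditional power saving $\Delta(T)\ll T^{7/8}L^3$. None of our proofs use \cite{OAI}.
\item We do not obtain an asymptotic for $M(T)$ itself with no hypothesis on the zeros. Nor do we determine the power of $L$ in the maximal order of $E(T)$. Under the Riemann Hypothesis it lies between $-2$ and $3$.
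\end{enumerate}
\end{remark}

\section{Overview of the paper}

Section~\ref{sec:lemmas} collects facts about $Z_1(s)$ and about the function
\begin{equation}\label{eq:D}
D(s,\lambda)=\frac{W(s)}{\lambda-P(s)},\qquad\text{where}\quad P=-\frac{\zeta'}{\zeta},\quad W=\zeta\zeta''-\zeta'^2=-\zeta^2P'.
\end{equation}
Expanding $D$ in powers of $1/\lambda$ gives the Dirichlet series that are treated one at a time in \cite{HLP}. We keep them summed. The main term then comes from the two poles at $s=1$ and $s=\beta_1$.

In Section~\ref{sec:main} we prove Theorem~\ref{thm:main}. The usual stationary phase lemma has an error $T^{1/2+\eps}$, which would hide the term in Theorem~\ref{thm:second}. We therefore smooth the sum and use an exact transformation instead. The resulting integral can be moved all the way to the critical line, because $\Re(\lambda-P(s))$ stays large there.

In Section~\ref{sec:second} we prove Theorem~\ref{thm:second}. When $\lambda=L/2$, a simple zero $\rho$ gives rise to a pole of $D$ near $\rho-2/L$. This displacement explains the factors $e^{-2}$ and $L^{-2}$.

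Sections~\ref{sec:uncond} and~\ref{sec:real} contain the proofs of Theorems~\ref{thm:uncond} and~\ref{thm:real}. The first uses a Dirichlet series with branch points at zeros of $\zeta(s)$, and the second uses Ingham's zero-density estimate.

We write $s=\sigma+it$. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. Implied constants may depend on $\eps$, $\Theta$ and other fixed parameters.

\section{Preliminary Lemmas}\label{sec:lemmas}

Put
\[
f=-\frac12\frac{\chi'}{\chi},\qquad G=\frac{Z_1}{\zeta}=f-P,\qquad Q(s)=\zeta(s)\zeta(1-s)=\chi(1-s)\zeta(s)^2 .
\]
For bounded $\sigma$ and $t\ge1$, Stirling's formula gives
\begin{equation}\label{eq:f}
f(s)=\frac12\log\frac t{2\pi}+O\left(\frac1t\right),\qquad f'(s)\ll\frac1t,\qquad\chi(1-s)\ll t^{\sigma-1/2}.
\end{equation}
The functional equation gives $G(1-s)=-G(s)$, and differentiating the definition of $Z$ gives $|Z_1(1/2+it)|=|Z'(t)|$. In particular the zeros $\rho'$ are symmetric about the critical line.

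At a zero of $\zeta$ the pole of $G'/G$ is cancelled by $Q$. Hence $S(T)$ is the sum of the residues of $QG'/G$ in $-1\le\sigma\le2$, $0<t\le T$.

The first lemma is an unconditional form of facts used in \cite{CG}.

\begin{lemma}\label{lem:Z1}
Let $T$ be large.
\begin{enumerate}
\item There are $N(T)+O(\log T)$ zeros $\rho'$ with $\gamma'\le T$, where $N(T)$ counts the zeros of $\zeta$, and $O(\log T)$ with $T\le\gamma'\le T+1$. For some $t\in[T,T+1]$ we have $\frac{G'}{G}(s)\ll(\log T)^2$ throughout $-1\le\sigma\le2$.
\item For $\sigma\ge\Theta+\eps$, the functions $\log\zeta(s)$, $P(s)$ and $P'(s)$ are $o(\log t)$ as $t\to\infty$. For large $\gamma'$ we have $1-\Theta-\eps<\beta'<\Theta+\eps$ and $Q(\rho')\ll(\gamma')^{\Theta-1/2+\eps}$.
\item We have $|S(T)-M(T)|\le\sum|Q(\rho')|$, where the sum is over a collection of $N^*(T)+O(\log T)$ zeros with $\gamma'\le2T$.
\end{enumerate}
\end{lemma}

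\begin{proof}
The function $Z_1$ grows polynomially in vertical strips, and $\Re Z_1(2+it)\gg1$ for large $t$. The standard consequences of Jensen's formula \cite[\S\S3.9, 9.2, 9.4]{Tit} therefore apply to it as they do to $\zeta$. They give the local count and the bound for $G'/G$. They also show that $\arg G$ varies by $O(\log T)$ along a horizontal segment at height $T$. For large $t$ we have $\Re G>0$ on $\sigma=2$ and $\Re G<0$ on $\sigma=-1$, so the argument principle completes (1).

For (2) we use Littlewood's argument \cite[\S14.2]{Tit} with $\Theta$ in place of $1/2$. The Borel--Carath\'eodory and three circles theorems give $\log\zeta(s)\ll(\log t)^{1-\delta}$ for $\sigma\ge\Theta+\eps/2$, with some $\delta=\delta(\eps)>0$. Cauchy's estimate then bounds $P$ and $P'$. By \eqref{eq:f}, $G$ has no zeros with $\sigma\ge\Theta+\eps$ and $t$ large. Also $Q(s)\ll t^{\Theta-1/2+2\eps}$ on the lines $\sigma=\Theta+\eps$ and $\sigma=1-\Theta-\eps$, and hence between them by the Phragm\'en--Lindel\"of principle.

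For (3), list the real zeros of $Z$ with multiplicity, and choose a point of maximum of $Z^2$ in each interval $[\gamma,\gamma^+]$ with $0<\gamma\le T$. A zero of order $k$ gives $k-1$ degenerate intervals and is a zero of $Z'$ of order $k-1$. We have thus selected $N(T)-N^*(T)$ of the zeros $\rho'$, and the values of $Q$ at these sum to $M(T)$. At most one of them has $\gamma'>T$. That one has $\gamma'\le2T$, since $Z$ vanishes in $(T,2T)$ by the theorem of Hardy and Littlewood \cite[Chapter X]{Tit}. The claim now follows from (1).
\end{proof}

Parts (2) and (3) give the first bound in Theorem~\ref{thm:real}. In particular, under the Riemann Hypothesis
\begin{equation}\label{eq:ES}
E(T)=\Delta(T)+O(T^\eps).
\end{equation}

We turn to $D(s,\lambda)$. If $\sigma>1$ and $P(\sigma)<\lambda$, then we have an absolutely convergent expansion
\begin{equation}\label{eq:Dseries}
D(s,\lambda)=\sum_{k=1}^\infty\frac{W(s)P(s)^{k-1}}{\lambda^k}=\sum_{n=2}^\infty\frac{b_\lambda(n)}{n^s}.
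\end{equation}
Both $W=-\zeta^2P'$ and $P$ have non-negative Dirichlet coefficients. So each $b_\lambda(n)$ is a polynomial in $1/\lambda$ with non-negative coefficients, and is non-increasing for $\lambda>0$.

\begin{lemma}\label{lem:b}
If $n\le e^{3\lambda}$ then $b_\lambda(n)\le\lambda^{-1}d_5(n)(\log n)^2$. If $\lambda>1$ then $|\partial_\lambda b_\lambda(n)|\le b_{\lambda-1}(n)$ for all $n$.
\end{lemma}

\begin{proof}
The coefficients $r(n)$ of $(1-P/\lambda)^{-1}$ satisfy $r(1)=1$ and $r(n)=\lambda^{-1}(\Lambda*r)(n)$ for $n>1$. Since $(\Lambda*d_3)(n)=\frac13d_3(n)\log n$, induction gives $r(n)\le d_3(n)$ for $n\le e^{3\lambda}$. The coefficients of $W$ are at most $d(n)(\log n)^2$, and the first claim follows. The second follows from $k\lambda^{-k-1}\le(\lambda-1)^{-k}$.
\end{proof}

The next lemma is the positivity argument familiar from the work of Levinson and Montgomery \cite{LM}.

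\begin{lemma}\label{lem:pos}
Fix $r>0$. If $\Theta\le\sigma\le2$, $|s-1|\ge r$ and $\zeta(s)\ne0$, then
\[
\Re P(s)\le\tfrac12\log(|t|+2)+O(1).
\]
\end{lemma}

\begin{proof}
The Hadamard product gives
\begin{equation}\label{eq:Had}
\Re P(s)=\frac12\Re\frac{\Gamma'}{\Gamma}\left(\frac s2+1\right)-\frac12\log\pi+\Re\frac1{s-1}-\sum_\rho\Re\frac1{s-\rho},
\end{equation}
and every term of the last sum is non-negative.
\end{proof}

We now identify the main term.

\begin{lemma}\label{lem:m}
Fix $0<r\le1/2$. For large $u$,
\begin{equation}\label{eq:mint}
m(u)=\frac1{2\pi i}\oint_{|s-1|=r}D\left(s,\frac u2\right)e^{(s-1)u}\,ds .
\end{equation}
For some $u_0\ge1$ there is an expansion $2m(u)=\sum_{n\ge-2}\mu_nu^{-n}$, which converges for complex $u$ with $|u|\ge u_0$. Uniformly for $0\le N\le L/5$,
\begin{equation}\label{eq:trunc}
\cM(T)=x\sum_{n=-2}^N\frac{\alpha_n}{L^n}+O\left(\frac{N!\,x}{L^{N+1}}+x^{1/4}L^2\right).
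\end{equation}
For $N=\lfloor L/5\rfloor$ the error is $O(T^{0.48})$.
\end{lemma}

\begin{proof}
By Rouch\'e's theorem $(s-1)(u/2-P(s))$ has exactly one zero in the disc, namely $\beta_1$. Since $D(s,u/2)$ is $\zeta(s)^2$ times the logarithmic derivative of $u/2-P(s)$, the residue at $\beta_1$ is $\zeta(\beta_1)^2e^{(\beta_1-1)u}$.

For the pole at $1$, put $z=s-1$, $a=u/2+\gamma_0$ and $\eta=\gamma_0^2+2\gamma_1$. From $\log(z\zeta(s))=\gamma_0z-\eta z^2/2+\cdots$ we find
\begin{align*}
\zeta(s)^2e^{uz}&=z^{-2}\bigl(1+2az+(2a^2-\eta)z^2+\cdots\bigr),\\
\frac{-P'(s)}{u/2-P(s)}&=-z^{-1}-a+(2\eta-a^2)z+\cdots.
\end{align*}
The residue of the product is $3\eta-5a^2$, which proves \eqref{eq:mint}.

As $1/P(1+z)=z+O(z^2)$, the root $\beta_1=1+2/u+O(u^{-2})$ is a holomorphic function of $1/u$ near $0$. This gives the expansion of $m$, with $\mu_n\ll u_0^n$. Write $W(s)P(s)^{k-1}/s=\sum_{j\ge0}c_{k,j}(s-1)^{j-k-3}$ as in \cite{HLP}, and put $c_{k,-1}=0$. Expanding $D$ geometrically in \eqref{eq:mint} shows that
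\[
\mu_n=\sum_{k\ge\max(1,n)}\frac{2^{k+1}(c_{k,n+2}+c_{k,n+1})}{(k-n)!}.
\]
Comparing with the formulae in \cite[Theorem 1]{HLP}, we see that the constants $\alpha_n$ are given by
\[
\alpha_{-2}=\mu_{-2},\qquad\alpha_n=\mu_n+(n-1)\alpha_{n-1}\quad(n\ge-1).
\]
Hence $\alpha_n=(n-1)!\sum_{j=1}^n\mu_j/(j-1)!\ll(n-1)!$ for $n\ge1$. For $u\ge2u_0$ it follows that
\[
\frac d{du}\left(e^u\sum_{n=-2}^N\frac{\alpha_n}{u^n}\right)=e^u\left(\sum_{n=-2}^N\frac{\mu_n}{u^n}-\frac{N\alpha_N}{u^{N+1}}\right)=2m(u)e^u+O\left(\frac{N!\,e^u}{u^{N+1}}\right).
\]
Now $\cM(T)=2\int_1^Lm(u)e^u\,du$. We integrate the last display over $[L/4,L]$, where the logarithmic derivative of $e^uu^{-N-1}$ is at least $1/6$. The lower endpoint and the range $u<L/4$ contribute $O(x^{1/4}L^2)$, and \eqref{eq:trunc} follows. The final claim comes from Stirling's formula, as $\frac15\log(5e)>0.52$.
\end{proof}

Finally, in Section~\ref{sec:uncond} we will use Gonek's stationary phase lemma \cite{Gon}, in the form given in \cite[Lemma 1]{CGG}.

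\begin{lemma}\label{lem:Gonek}
Fix $1<c\le2$. For $n\in\mathbb N$ and $t\ge2$,
\[
\frac1{2\pi i}\int_{c+i}^{c+it}\chi(1-s)n^{-s}\,ds=\mathbf 1_{2\pi n\le t}+R_n(t),
\]
where
\[
R_n(t)\ll n^{-c}\left(t^{c-1/2}+\frac{t^{c+1/2}}{|t-2\pi n|+t^{1/2}}\right).
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Setting up the proof}

In this section we assume only that $\Theta<1$, so that the argument also serves for Theorem~\ref{thm:uncond}. Let $X$ be large, and put
\[
H=X^{0.45},\qquad Y=X^{0.6},\qquad T_0=X^{0.99}.
\]
The variables $\tau$ and $T$ lie in $[T_0,2X]$, and $\ell=\ell(\tau)=\frac12\log\frac\tau{2\pi}$. We call a quantity negligible if it is $O(X^{-A})$ for every $A$. Since $Y\le\tau^{0.61}$, Lemma~\ref{lem:pos} gives
\begin{equation}\label{eq:denom}
|\ell-P(w)|\gg\log X\qquad(\Theta\le\Re w\le2,\ |\Im w|\le Y,\ |w-1|\ge r).
\end{equation}
Thus $1/(\ell-P(w))$ is holomorphic in this region. It vanishes at any zeros of $\zeta$ there.

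For $k=1,2$, and with $y=\Im w$, define
\[
J_k(\tau)=\frac1{2\pi i}\int_{\Theta-iY}^{\Theta+iY}\frac{W(w)}{(\ell-P(w))^k}\left(\frac{\tau-y/2}{2\pi}\right)^w\exp\left(-\frac{H^2y^2}{2\tau^2}\right)\frac{dw}w .
\]
Our aim is the formula
\begin{equation}\label{eq:key}
\Delta(T)-\Delta(T_0)=2\Re\left(J_1(T)-J_1(T_0)+\int_{T_0}^TJ_2(\tau)\frac{d\tau}{2\tau}\right)+O\left(X^{\Theta-1/50}\right).
\end{equation}

We begin by smoothing. Let
\[
g(z)=\frac{e^{-z^2/2H^2}}{\sqrt{2\pi}\,H},\qquad g_\tau(s)=g\bigl(-i(s-\tfrac12)-\tau\bigr),\qquad\mathcal S(\tau)=\sum_{\rho'}Q(\rho')g_\tau(\rho').
\]
We have $\int_{\mathbb R}g_\tau(\rho')\,d\tau=1$ and $g_\tau(\rho')\ll g(\gamma'-\tau)$. So if $d$ is the distance from $\gamma'$ to $\{T_0,T\}$, then
\[
\int_{T_0}^Tg_\tau(\rho')\,d\tau=\mathbf 1_{T_0<\gamma'\le T}+O\bigl(e^{-d^2/2H^2}\bigr).
\]
By Lemma~\ref{lem:Z1} it follows that
\begin{equation}\label{eq:smooth}
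S(T)-S(T_0)=\int_{T_0}^T\mathcal S(\tau)\,d\tau+O\left(HX^{\Theta-1/2+\eps}\right).
\end{equation}

\subsection{Transforming the Cauchy integral}

Let $c=\Theta+\eps$. We integrate $Qg_\tau G'/G$ around the half-strip $1-c\le\sigma\le c$, $t\ge t_0$, where $t_0$ is a suitable large constant. This is justified by Lemma~\ref{lem:Z1}. The bottom side and the zeros below it are negligible. The map $s\mapsto1-\bar s$ takes the integrand to minus its conjugate, so up to a negligible error
\[
\mathcal S(\tau)=2\Re\frac1{2\pi i}\int\frac{G'}{G}(s)Q(s)g_\tau(s)\,ds,
\]
where the integral is over $\sigma=c$, $|t-\tau|\le X^{0.46}$. On this segment \eqref{eq:f} and Lemma~\ref{lem:Z1}(2) give
\[
\frac{G'}{G}(s)=\frac{-P'(s)}{\ell-P(s)}+O\left(\frac{X^{0.46}}\tau\right),\qquad Q(s)\ll X^{\Theta-1/2+2\eps}.
\]
We may therefore replace $QG'/G$ by $D(s,\ell)\chi(1-s)$, with an error $O(X^{\Theta-0.03}/\tau)$.

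Since $P(s)=o(\ell)$, we can now move the segment to $\sigma=2$. There $\chi(1-s)=(2\pi i)^{-s}\Gamma(s)(1+O(e^{-\pi t}))$, with the principal value of the power. Extending the integral to the whole line, we obtain
\begin{equation}\label{eq:SI}
\mathcal S(\tau)=2\Re I(\tau)+O\left(\frac{X^{\Theta-0.03}}\tau\right),
\end{equation}
where
\[
I(\tau)=\frac1{2\pi i}\int_{(2)}D(s,\ell)(2\pi i)^{-s}\Gamma(s)g_\tau(s)\,ds .
\]

\begin{remark}
Replacing $f(s)$ by a constant on a short interval is the device of Conrey and Ghosh \cite{CG}, whose intervals have length $T^{3/4}$. Ours are shorter than $T^{1/2}$, and the constant moves with $\tau$, so no lower order terms are lost. The next step adapts the classical treatment of $\int_0^\infty|\zeta(1/2+it)|^2e^{-\delta t}\,dt$ in \cite[\S7.15]{Tit}.
\end{remark}

Let $\mathcal C$ be the line $\Im v=-1/X$, and define
\[
K(w,\tau)=\frac{\Gamma(w)}{2\pi}\int_{\mathcal C}e^{-H^2v^2/2+(1/2+i\tau)v}\bigl(2\pi i(e^v-1)\bigr)^{-w}\frac{dv}{iv}.
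\]

\begin{lemma}\label{lem:exact}
We have
\[
I(\tau)=\frac1{2\pi i}\int_{(2)}D(w,\ell)\,\partial_\tau K(w,\tau)\,dw .
\]
\end{lemma}

\begin{proof}
For $\Re z>0$ put
\[
\Phi(z)=\sum_nb_\ell(n)e^{-nz}=\frac1{2\pi i}\int_{(2)}D(w,\ell)\Gamma(w)z^{-w}\,dw .
\]
By Fourier inversion, $g_\tau(s)=\frac1{2\pi}\int_{\mathcal C}e^{-H^2v^2/2+(1/2+i\tau)v}e^{-sv}\,dv$. Since $\arg(2\pi ie^v)=\pi/2-1/X$ on $\mathcal C$, this gives
\[
I(\tau)=\frac1{2\pi}\int_{\mathcal C}e^{-H^2v^2/2+(1/2+i\tau)v}\,\Phi(2\pi ie^v)\,dv .
\]
The function $\Phi$ has period $2\pi i$, so $\Phi(2\pi ie^v)=\Phi(2\pi i(e^v-1))$. Inserting the integral for $\Phi$ once more proves the lemma. Both double integrals converge absolutely by Stirling's formula (see \eqref{eq:Stir} below).
\end{proof}

\begin{lemma}\label{lem:K}
Let $w=a+iy$ with $1/2\le a\le2$.
\begin{enumerate}
\item If $|y|\ge Y$, then $K(w,\tau)$ and $\partial_\tau K(w,\tau)$ are $O(|y|^{-A})$ for every $A$.
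\item If $|y|\le Y$, then
\[
K(w,\tau)=\frac1w\left(\frac{\tau-y/2}{2\pi}\right)^w\left(\exp\left(-\frac{H^2y^2}{2\tau^2}\right)+O\left(X^{-1/10}\right)\right).
\]
\item If $|y|\le1$, then
\[
\partial_\tau K(w,\tau)=\frac1{2\pi}\left(\frac\tau{2\pi}\right)^{w-1}\left(1+O\left(\frac{X^{0.46}}\tau\right)\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Re z>0$ we have $\pi/2-|\arg z|\ge\Re z/|z|$, and so
\begin{equation}\label{eq:Stir}
\Gamma(w)z^{-w}\ll|z|^{-a}|w|^{3/2}\exp\left(-|y|\frac{\Re z}{|z|}\right).
\end{equation}
Take $v=\xi-i/X$ and $z=2\pi i(e^v-1)$. Then
\[
\Re z=2\pi e^\xi\sin(1/X),\qquad\frac{\Re z}{|z|}=\frac{\sin(1/X)}{|1-e^{-v}|}.
\]
The product of the other factors in the integrand is $O(Xe^{-H^2\xi^2/2+\xi/2})$.

If $|\xi|\le X^{-0.44}$, then $\Re z/|z|\gg X^{-0.56}$, so $|y|\Re z/|z|\gg|y|^{1/15}$ when $|y|\ge Y$. If $|\xi|>X^{-0.44}$, then the exponential in \eqref{eq:Stir} is $O((Xe^{|\xi|}/|w|)^A)$ for every $A$, and the Gaussian absorbs any fixed power of $Xe^{|\xi|}$. This proves (1). It also shows that the range $|\xi|>X^{-0.44}$ is always negligible.

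Now let $|y|\le Y$ and $\tau^*=\tau-y/2$. For small $v$ on $\mathcal C$,
\[
e^{(1/2+i\tau)v}z^{-w}=e^{i\tau^*v}(2\pi iv)^{-w}h(v),\qquad h(v)=e^{(1-a)v/2}\left(\frac{\sinh(v/2)}{v/2}\right)^{-w}.
\]
The function $h$ is holomorphic and bounded for $|v|\le X^{-0.3}$. Its Taylor coefficients therefore satisfy $h_0=1$ and $h_j\ll X^{0.3j}$. For $|\xi|\le X^{-0.44}$, the remainder after $j_0$ terms is $O(X^{-0.14j_0})$. By \eqref{eq:Stir} this remainder contributes $O(X^{-10})$ if $j_0$ is a large constant. In the other terms we restore the whole line $\mathcal C$, at negligible cost, and use
\[
\frac{\Gamma(w)(2\pi iv)^{-w}}{iv}=\frac1w\int_0^\infty\left(\frac t{2\pi}\right)^we^{-ivt}\,dt .
\]
The result is
\begin{equation}\label{eq:Kexp}
K(w,\tau)=\frac1w\sum_{j<j_0}(-i)^jh_j\int_0^\infty\left(\frac t{2\pi}\right)^wg^{(j)}(\tau^*-t)\,dt+O(X^{-10}).
\end{equation}
In the same way, $\partial_\tau K$ satisfies \eqref{eq:Kexp} with $w^{-1}(t/2\pi)^w$ replaced by $(2\pi)^{-1}(t/2\pi)^{w-1}$.

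Only $t=\tau^*+u$ with $|u|\le X^{0.46}$ matters in these integrals, and $|h_j|\int|g^{(j)}|\ll X^{-0.15j}$. So the terms with $j\ge1$ fit into the error in (2). For $j=0$ we use
\[
\left(1+\frac u{\tau^*}\right)^w=e^{iyu/\tau}+O\left(\frac{|u|}\tau+\frac{Yu^2+Y^2|u|}{\tau^2}\right)=e^{iyu/\tau}+O(X^{-0.3}),
\]
and (2) follows on integrating against $g(u)$. For (3) we use $t^{w-1}=\tau^{w-1}(1+O(X^{0.46}/\tau))$, together with $\int g=1$ and $\int g^{(j)}=0$ for $j\ge1$.
\end{proof}

\subsection{Extracting the main term}

In Lemma~\ref{lem:exact} we truncate the integral at $|y|=Y$ and move it to $\Re w=\Theta$. The tails and the horizontal segments are negligible by Lemma~\ref{lem:K}(1) and \eqref{eq:denom}. Again by \eqref{eq:denom}, all the poles crossed lie inside the circle $|w-1|=r$, where we take $r=\min\{1/200,(1-\Theta)/2\}$. On that circle $D(w,\ell)\ll1$. So Lemma~\ref{lem:K}(3) and \eqref{eq:mint} give
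\[
I(\tau)=\frac{m(2\ell)}{2\pi}+\frac1{2\pi i}\int_{\Theta-iY}^{\Theta+iY}D(w,\ell)\,\partial_\tau K(w,\tau)\,dw+O\left(\frac{X^{0.47}}\tau\right).
\]
We substitute this into \eqref{eq:SI} and \eqref{eq:smooth}. The first term contributes $\cM(T)-\cM(T_0)$. In the second we integrate by parts in $\tau$, noting that
\[
\frac{\partial}{\partial\tau}D(w,\ell(\tau))=-\frac1{2\tau}\frac{W(w)}{(\ell-P(w))^2},
\]
and then apply Lemma~\ref{lem:K}(2).

To bound the resulting error we use Ingham's estimate \cite{Ing1}
\[
\int_0^V|\zeta^{(j)}(\tfrac12+iy)|^2\,dy\ll V(\log V)^{2j+1}\qquad(V\ge2).
\]
On any fixed line with $1/2<\sigma<1$ the same integral is $O(V)$. By the Cauchy--Schwarz inequality $\int_0^V|W(\Theta+iy)|\,dy\ll V(\log V)^3$, and hence
\begin{equation}\label{eq:Wmean}
\int_{-Y}^Y\frac{|W(\Theta+iy)|}{|\Theta+iy|}\,dy\ll(\log X)^4 .
\end{equation}
Thus the error in Lemma~\ref{lem:K}(2) contributes $O(X^{\Theta-1/10+\eps})$, and \eqref{eq:key} is proved.

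From \eqref{eq:denom} and \eqref{eq:Wmean} we also have
\begin{equation}\label{eq:Jbound}
J_k(\tau)\ll\tau^\Theta(\log X)^{4-k},
\end{equation}
and the same bound holds for any part of the integral defining $J_k$. Taking $X=T$ in \eqref{eq:key} gives $\Delta(T)=\Delta(T^{0.99})+O(T^\Theta L^3)$. By iteration,
\begin{equation}\label{eq:upper}
\Delta(T)\ll T^\Theta L^3 .
\end{equation}
When $\Theta=1/2$, Theorem~\ref{thm:main} follows from this, \eqref{eq:ES} and Lemma~\ref{lem:m}. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

We now assume the Riemann Hypothesis, and freely use the Lindel\"of bounds that it implies for $\zeta$ and its derivatives. We keep the notation of Section~\ref{sec:main}, and let $X\le T\le2X$. Write $\cL=\log X$, and let $\|\cdot\|_p$ be the $L^p$ norm on $[X,2X]$ with respect to $dT/X$.

Choose $U\in[\cL^{12p},\cL^{12p}+1]$ at distance $\gg1/\log U$ from every ordinate $\gamma$. Split $J_k=J_k^\flat+J_k^\sharp$ according as $|y|\le U$ or $|y|>U$. By \eqref{eq:ES}, \eqref{eq:key}, \eqref{eq:Jbound} and \eqref{eq:upper},
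\begin{equation}\label{eq:EJ}
E(T)=2\Re J_1(T)+O\left(\int_{T_0}^{2X}|J_2(\tau)|\frac{d\tau}\tau+X^{0.499}\right).
\end{equation}

\subsection{The high frequencies}

Let $T_0\le V\le X$ and $V\le\tau\le2V$. The integrand of $J_k^\sharp$ has the form $q(y,\tau)(\tau-y/2)^{iy}$. By \eqref{eq:denom}, both $q$ and $V\partial_\tau q$ are $O(V^{1/2}|y|^{-7/8})$. On expanding $|J_k^\sharp|^2$ we meet the phase $y\log(\tau-y/2)-y'\log(\tau-y'/2)$. Its derivative in $\tau$ is
\[
\frac{\tau(y-y')}{(\tau-y/2)(\tau-y'/2)},
\]
which is monotonic and of size $|y-y'|/V$. The first derivative test gives
\[
\int_V^{2V}|J_k^\sharp(\tau)|^2\,d\tau\ll V^2\iint_{|y|,|y'|>U}\frac{|yy'|^{-7/8}}{1+|y-y'|}\,dy\,dy'\ll V^2U^{-1/2}.
\]
For $k=1$ we combine this with the pointwise bound \eqref{eq:Jbound}. For $k=2$ we use the Cauchy--Schwarz inequality and sum over dyadic $V$. This yields
\begin{equation}\label{eq:sharp}
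\|J_1^\sharp\|_p+\int_{T_0}^{2X}|J_2^\sharp(\tau)|\frac{d\tau}\tau\ll X^{1/2}\cL^3U^{-1/(2p)}\ll X^{1/2}\cL^{-3}.
\end{equation}

The series $F$ is treated similarly. Any sum of its terms with $V<|\gamma|\le2V$ is $O(V^\eps)$. Its mean square over any unit interval is $O(V^{-1+\eps})$, because there are $O(\log V)$ ordinates per unit length. So its $L^p$ norm on such an interval is $O(V^{-1/p+\eps})$. This proves the convergence of $F$. If $F_V$ denotes the partial sum over $|\gamma|\le V$, then uniformly in $v$
\begin{equation}\label{eq:Ftail}
\int_v^{v+1}|F(u)-F_V(u)|^p\,du\ll V^{-1/2}.
\end{equation}

\subsection{The low frequencies}

For $|y|\le U$ we have
\[
\left(\frac{\tau-y/2}{2\pi}\right)^w\exp\left(-\frac{H^2y^2}{2\tau^2}\right)=\left(\frac\tau{2\pi}\right)^w\left(1+O(X^{-1/2})\right).
\]
Making this replacement changes $J_k^\flat$ by $O(\cL^3)$. For $1/4\le\Re w\le3/4$ and $|y|\le U$ we have \cite[Theorem 9.6(A)]{Tit}
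\begin{equation}\label{eq:local}
-P(w)=\sum_{|\gamma-y|\le1}\frac1{w-\rho}+O(\log U),
\end{equation}
where the sum has $O(\log U)$ terms.

Let $\mathcal R$ be the rectangle $1/4\le\Re w\le1/2$, $|y|\le U$. On its top, bottom and left sides, $P(w)\ll(\log U)^2=o(\ell)$ and $W(w)\ll U^{2/3}$. So if an integrand there is $O(|W(w)\tau^w/w|)$, then these three sides contribute
\begin{equation}\label{eq:sides}
\ll\tau^{1/2}U^{-1/3}+\tau^{1/4}U\ll\tau^{1/2}\cL^{-3}.
\end{equation}

We first dispose of $J_2^\flat$. On the critical line, \eqref{eq:denom} gives
\[
\frac1{(\ell-P)^2}=\frac1{\ell^2}+O\left(\frac1{\cL^2}\min\left\{1,\frac{|P|}\cL\right\}\right).
\]
As $W$ is holomorphic in $\mathcal R$, the contribution of the first term is bounded by \eqref{eq:sides}. By \eqref{eq:local}, the integral of the minimum over a unit interval of $y$ is $O(\cL^{-1+\eps})$. Also $W(1/2+iy)\ll\cL^\eps$ for $|y|\le U$. Therefore
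\begin{equation}\label{eq:J2flat}
J_2^\flat(\tau)\ll\tau^{1/2}\cL^{-3+\eps}.
\end{equation}

It remains to evaluate $J_1^\flat$. No assumption on the spacing or simplicity of the zeros is needed, because $\zeta'(\rho)$ is small whenever $\rho$ has a close neighbour.

\begin{lemma}\label{lem:flat}
We have
\[
J_1^\flat(T)=\frac4{e^2}\frac{x^{1/2}}{L^2}F_U(L)+O\left(X^{1/2}\cL^{-3+\eps}\right).
\]
\end{lemma}

\begin{proof}
Here $\ell=L/2$. The poles of $D(w,\ell)$ in $\mathcal R$ are the zeros $\omega$ of $\ell-P$. Counted with multiplicity, each has residue $\zeta(\omega)^2=\zeta'(\omega)^2/\ell^2$. By \eqref{eq:sides},
\begin{equation}\label{eq:omega}
J_1^\flat(T)=\frac4{L^2}\sum_\omega\frac{\zeta'(\omega)^2}\omega x^\omega+O\left(X^{1/2}\cL^{-3}\right).
\end{equation}

Around each $\rho$ with $|\gamma|<U$ draw a disc of radius $(\log U)^2/\cL$. By the choice of $U$, these discs lie in $|y|<U$. Outside them and on the boundary of their union, \eqref{eq:local} gives $P(w)\ll\cL/\log U=o(\ell)$. By Rouch\'e's theorem, $\ell-P$ has as many zeros as poles in each component of the union. The poles are simple, and are the distinct zeros $\rho$. The zeros lie to the left of the critical line, by \eqref{eq:denom}. Each component consists of $O(\log U)$ discs. We can therefore match the points $\omega$ one-to-one with the distinct zeros $\rho$ having $|\gamma|<U$, in such a way that
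\[
\omega-\rho\ll\cL^{-1+\eps}.
\]

For a matched pair we have $|x^\omega|\le x^{1/2}$, and the Lindel\"of bounds give
\[
\frac{\zeta'(\omega)^2}\omega=\frac{\zeta'(\rho)^2}\rho+O\left(\frac{\cL^{-1+\eps}}{|\rho|}\right).
\]
We claim also that
\begin{equation}\label{eq:claim}
\zeta'(\rho)^2\left(x^{\omega-\rho}-e^{-2}\right)\ll\cL^{-1+\eps}.
\end{equation}
This is trivial if $\rho$ is multiple. Otherwise let $d$ be the smaller of $1$ and the distance from $\rho$ to the nearest other zero. Taylor's theorem gives $\zeta'(\rho)\ll d\cL^\eps$, which proves \eqref{eq:claim} if $d\le\cL^{-1/2}$. If $d>\cL^{-1/2}$, then \eqref{eq:local} at $w=\omega$ reads
\[
-\ell=\frac1{\omega-\rho}+O\left(\frac{\log U}d\right).
\]
Hence $L(\omega-\rho)=-2+O(\cL^{-1+\eps}/d)$. So $x^{\omega-\rho}=e^{-2}+O(\cL^{-1+\eps}/d)$, and \eqref{eq:claim} again follows.

Since $\sum_{|\gamma|<U}1/|\rho|\ll(\log U)^2$, substituting these estimates into \eqref{eq:omega} proves the lemma.
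\end{proof}

The function $F_U$ is real. Theorem~\ref{thm:second} now follows from \eqref{eq:EJ}, \eqref{eq:sharp}, \eqref{eq:Ftail}, \eqref{eq:J2flat} and Lemma~\ref{lem:flat}. \qed

\subsection{Proof of Corollary \ref{cor:order}}

Put $\phi(L)=e^2L^2E(T)/(8x^{1/2})$. By Theorem~\ref{thm:second} and \eqref{eq:Ftail}, for every $p\ge2$ we have
\begin{equation}\label{eq:ap}
\limsup_{v\to\infty}\int_v^{v+1}|\phi(u)-F_V(u)|^p\,du\ll V^{-1/2}.
\end{equation}
So $\phi$ is almost periodic in the sense of Besicovitch, and every such function has a limiting distribution (see \cite[\S2]{ANS}). Since \eqref{eq:ap} holds for all $p$, the moments of this distribution are the limits of the moments of $F_V$. Its mean is therefore $0$, and its variance is $\sum|\zeta'(\rho)|^4/|\rho|^2$. The variance is positive because the lowest zero is simple. Hence the distribution has mass on both sides of $0$, which gives the $\Omega_\pm$ result.

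The upper bound for the moments follows from \eqref{eq:ap} by summing over dyadic ranges. For the lower bound, fix $V$ large and then $B$ large. The mean square of $F_V$ over every interval of length $B$ is then close to the variance, so $\int_{v-B}^v\phi^2\gg1$ for all large $v$. As $\int_{v-B}^v\phi^4\ll1$, H\"older's inequality gives $\int_{v-B}^v|\phi|^p\gg1$ for every $p>0$. Taking $v=\log(X/2\pi)$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:uncond}}\label{sec:uncond}

When $\Theta<1$, the bound $\Delta(T)\ll T^\Theta L^3$ is \eqref{eq:upper}. When $\Theta=1$, it follows from the bound $\Delta(T)\ll Te^{-c_0\sqrt L}$. It remains to prove the latter bound and the $\Omega$-result.

\subsection{Reduction to an arithmetic sum}

For $n\ge2$ let $b(n)$ be the value of $b_\lambda(n)$ at $\lambda=\frac12\log n$. By Lemma~\ref{lem:b}, $0\le b(n)\ll n^\eps$. The following formula is derived in \cite{HLP} under the Riemann Hypothesis.

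\begin{lemma}\label{lem:arith}
Unconditionally, $S(T)=2\sum_{2\le n\le x}b(n)+O(T^{1/2+\eps})$.
\end{lemma}

\begin{proof}
Changing $T$ by $O(1)$ alters each side by $O(T^{1/2+\eps})$. So by Lemma~\ref{lem:Z1} we may suppose that $G'/G\ll(\log T)^2$ at height $T$. Let $c=1+\eps$, and integrate $QG'/G$ around the rectangle $1-c\le\sigma\le c$, $t_0\le t\le T$. Here $t_0$ is a large constant, with $\ell(t_0)>P(c)+2$. We have $Q(s)\ll t^{1/2+2\eps}$ in the strip, so \eqref{eq:f} and symmetry give
\[
S(T)=2\Re\frac1{2\pi}\int_{t_0}^TD(c+it,\ell(t))\chi(1-c-it)\,dt+O(T^{1/2+3\eps}).
\]
We insert \eqref{eq:Dseries} and integrate by parts using Lemma~\ref{lem:Gonek}. The $n$th term of $\frac1{2\pi}\int_{t_0}^T$ becomes
\[
b(n)\mathbf 1_{t_0<2\pi n\le T}+\Bigl[b_{\ell(t)}(n)R_n(t)\Bigr]_{t_0}^T-\int_{t_0}^TR_n(t)\,\partial_tb_{\ell(t)}(n)\,dt .
\]
By Lemma~\ref{lem:b}, it is now enough to show that $\sum_nb_{\ell(t)-1}(n)|R_n(t)|\ll t^{1/2+2\eps}$. The terms with $|t-2\pi n|>t/2$ contribute $\ll t^{c-1/2}D(c,\ell(t)-1)\ll t^{c-1/2}$. In the other terms $b_{\ell(t)-1}(n)\ll t^\eps$ by Lemma~\ref{lem:b}, so they contribute $\ll t^{1/2+\eps}\log t$.
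\end{proof}

\subsection{The upper bound}

Let $|\lambda-L/2|\le1$, $x/2\le y\le x$ and $V=e^{\sqrt L}$. We apply Perron's formula to $\sum_{n\le y}b_\lambda(n)$ on the line $\sigma=1+5/L$, truncated at height $V$. We have $D(1+5/L,\lambda)\ll L^3$, and $\sum_{n\le2x}b_\lambda(n)^2\ll xL^{O(1)}$ by Lemma~\ref{lem:b}. Treating the terms with $|n-y|\le xV^{-1/2}$ by the Cauchy--Schwarz inequality, we see that the truncation error is $O(xV^{-1/4}L^{O(1)})$.

By the classical zero-free region, there is $c_1>0$ such that $P(s)=1/(s-1)+O(\sqrt L)$ for $\sigma\ge1-c_1/\sqrt L$ and $|t|\le V$. In this region, and outside the circle $|s-1|=4/L$, we thus have $|\lambda-P(s)|\gg L$ and $D(s,\lambda)\ll L^3$. Moving the contour gives, for some $c_2>0$,
\[
\sum_{n\le y}b_\lambda(n)=\frac1{2\pi i}\oint_{|s-1|=4/L}D(s,\lambda)\frac{y^s}s\,ds+O\left(xe^{-2c_2\sqrt L}\right).
\]
On the circle $\partial_\lambda D\ll L^2$. So by \eqref{eq:mint}, the derivative of the main term with respect to $y$ is $m(\log y)+O(L|\lambda-\frac12\log y|)$.

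Put $\eta=e^{-c_2\sqrt L}$, and divide $(x/2,x]$ into $O(1/\eta)$ intervals $(y_1,y_2]$ of length at most $\eta x$. On each of them, $b(n)$ lies between the values of $b_\lambda(n)$ at $\lambda=\frac12\log y_1$ and $\lambda=\frac12\log y_2$. Hence
\[
\sum_{y_1<n\le y_2}b(n)=\int_{y_1}^{y_2}m(\log y)\,dy+O(\eta^2xL).
\]
We sum over these intervals, and then over dyadic ranges. Since $\cM(T)=2\int_e^xm(\log y)\,dy$, Lemma~\ref{lem:arith} gives $\Delta(T)\ll Te^{-c_0\sqrt L}$.

\subsection{The lower bound}

If $\Theta=1/2$, the $\Omega$-result follows from Corollary~\ref{cor:order} and \eqref{eq:ES}. Otherwise suppose, for a contradiction, that $\Delta(T)\ll T^\theta$ with $1/2<\theta<\Theta$. Let $\mathcal B(s)=\sum_{n\ge2}b(n)n^{-s}$. By Lemma~\ref{lem:arith} and partial summation,
\[
\mathcal B(s)-\int_{2u_0}^\infty m(u)e^{(1-s)u}\,du
\]
continues holomorphically to $\sigma>\theta$. By Lemma~\ref{lem:m}, for $\sigma>1$ and $t>0$ we may rotate the path of integration to the ray $2u_0-i[0,\infty)$. This continues the integral to the whole half-plane $t>0$. So $\mathcal B$ is holomorphic in the region $\sigma>\theta$, $t>0$.

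On the other hand,
\[
\left(\frac2{\log n}\right)^k=2\int_0^\infty\frac{(2u)^{k-1}}{(k-1)!}n^{-u}\,du .
\]
Together with \eqref{eq:Dseries} and the positivity of the coefficients, this gives
\[
\mathcal B(s)=2\int_0^\infty W(s+u)e^{2uP(s+u)}\,du\qquad(\sigma>1).
\]
Choose a zero $\rho$ with $\beta>\theta$ and $\gamma>0$ which is the rightmost zero on its horizontal line, and let $\nu$ be its multiplicity. The last formula continues $\mathcal B$ along that line. Thus for $\delta>0$
\[
\mathcal B(\rho+\delta)=2\int_\delta^\infty\Psi(z,\delta)\,dz,\qquad\Psi(z,\delta)=W(\rho+z)e^{2(z-\delta)P(\rho+z)}.
\]
Fix a small $r>0$. The integral over $z\ge r$ is an entire function of $\delta$. When $\delta$ travels once around $0$ in the positive direction, the integral $\int_\delta^r$ changes by $-2\pi i\operatorname{Res}_{z=0}\Psi(z,\delta)$. This residue is an entire function of $\delta$, in which the coefficient of $\delta^{2\nu-1}$ is
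\[
\frac1{(2\nu-1)!}\operatorname*{Res}_{z=0}\ W(\rho+z)e^{2zP(\rho+z)}\bigl(-2P(\rho+z)\bigr)^{2\nu-1}.
\]
Here $W$ vanishes to order exactly $2\nu-2$, the exponential is holomorphic and non-zero, and $P$ has a simple pole. The product therefore has a simple pole, and the coefficient is not zero. So $\mathcal B$ has a branch point at $\rho$, which is a contradiction. \qed

\section{Proof of Theorem \ref{thm:real}}\label{sec:real}

The first bound was noted after Lemma~\ref{lem:Z1}. The second follows from Lemma~\ref{lem:Z1}(3), H\"older's inequality, and the next lemma with $p=1/(1-\kappa)$.

\begin{lemma}
For fixed $1<p<4/3$ we have $\sum_{\gamma'\le T}|Q(\rho')|^p\ll T(\log T)^{O(1)}$.
\end{lemma}

\begin{proof}
We write $\lessapprox$ for an inequality that holds up to a factor $O((\log T)^{O(1)})$. By symmetry and Lemma~\ref{lem:Z1}(1), it suffices to treat a set $\mathcal Z$ of zeros $\rho'$ whose ordinates lie in $(T,2T]$ and are at least $1$ apart, and which satisfy
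\[
\delta\le\beta'-\frac12<\delta+\frac1{\log T}.
\]
Here $\delta$ is a non-negative integer multiple of $1/\log T$. On $\mathcal Z$ we have $Q\ll T^\delta|\zeta|^2$, so we must prove that
\begin{equation}\label{eq:goal}
\sum_{\rho'\in\mathcal Z}|\zeta(\rho')|^{2p}\lessapprox T^{1-p\delta}.
\end{equation}

We first count $\mathcal Z$, using the argument of Jensen's theorem on the critical points of real polynomials. Let $s=1/2+a+it$ with $1/\log T\le a\le3/2$ and $T<t\le2T$. Pairing $\rho$ with $1-\bar\rho$ in \eqref{eq:Had}, and using \eqref{eq:f}, we get
\[
\Re G(s)=\sum_\rho\frac{a\left(a^2+(t-\gamma)^2-(\beta-\frac12)^2\right)}{|s-\rho|^2\,|s-1+\bar\rho|^2}+O\left(\frac1T\right).
\]
Suppose that no zero has $\beta\ge1/2+a$ and $|\gamma-t|\le1/2$. Then every term is non-negative. By the Riemann--von Mangoldt formula there is a zero with $1\le|\gamma-t|\ll1$, and it contributes $\gg a$. Hence $Z_1(s)\ne0$.

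So if $\delta>0$, each $\rho'\in\mathcal Z$ has a zero $\rho$ with $\beta\ge\beta'$ and $|\gamma-\gamma'|\le1/2$. In particular $\beta'<1$. Ingham \cite{Ing2} proved that $N(\sigma,T)\ll T^{3(1-\sigma)/(2-\sigma)}(\log T)^5$, uniformly for $1/2\le\sigma\le1$. Therefore
\begin{equation}\label{eq:count}
|\mathcal Z|\lessapprox T^{1-4\delta/3},
\end{equation}
and this is trivial when $\delta=0$.

Next put $A_k(s)=\sum_{n\le T^{1/k}}(1-nT^{-1/k})^2n^{-s}$. Fix $k_0\ge4$ with $\frac43(1-p/k_0)\ge p$, and write
\[
\zeta=(\zeta-A_3)+\sum_{k=3}^{k_0-1}(A_k-A_{k+1})+A_{k_0}.
\]
For $s\in\mathcal Z$ we have
\[
A_3(s)=\frac1{2\pi i}\int_{(1)}\zeta(s+z)\frac{2T^{z/3}}{z(z+1)(z+2)}\,dz .
\]
Moving the line to $\Re(s+z)=\sigma_0$, where $\sigma_0=1/2-1/\log T$, gives
\[
|\zeta(s)-A_3(s)|\lessapprox T^{-\delta/3}\int_{|v|\le T/2}\frac{|\zeta(\sigma_0+it+iv)|}{(1+|v|)^3}\,dv+\frac1T .
\]
By H\"older's inequality and the fourth moment bound $\int_0^{3T}|\zeta(\sigma_0+it)|^4\,dt\lessapprox T$, it follows that
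\[
\sum_{\mathcal Z}|\zeta-A_3|^4\lessapprox T^{1-4\delta/3}.
\]

For the other pieces we use the discrete mean value theorem \cite[Chapter 7]{Mon}, in the form
\[
\sum_{s\in\mathcal Z}\Bigl|\sum_{n\le T}a_nn^{-s}\Bigr|^2\lessapprox T\sum_{n\le T}|a_n|^2n^{-1-2\delta}.
\]
The coefficients of $A_k-A_{k+1}$ are $\ll\min\{1,nT^{-1/(k+1)}\}\le n^\delta T^{-\delta/(k+1)}$. Applying the theorem to $(A_k-A_{k+1})^k$ and to $A_{k_0}^{k_0}$, we obtain
\[
\sum_{\mathcal Z}|A_k-A_{k+1}|^{2k}\lessapprox T^{1-2k\delta/(k+1)}\le T^{1-4\delta/3},\qquad\sum_{\mathcal Z}|A_{k_0}|^{2k_0}\lessapprox T .
\]

Since $|z|^{2p}\le1+|z|^{2k}$ for $k\ge2$, these bounds and \eqref{eq:count} show that every piece except $A_{k_0}$ contributes $\lessapprox T^{1-4\delta/3}$ to \eqref{eq:goal}. Finally, H\"older's inequality and \eqref{eq:count} give
\[
\sum_{\mathcal Z}|A_{k_0}|^{2p}\lessapprox T^{p/k_0}|\mathcal Z|^{1-p/k_0}\lessapprox T^{1-p\delta}.
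\]
This proves \eqref{eq:goal}, and with it the lemma and Theorem~\ref{thm:real}.
\end{proof}

\end{document}
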